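\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\fe}{\mathbf{f}}
\newcommand{\Ue}{\mathbf{U}}
\newcommand{\tn}[1]{\mathbb{#1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Failure of Weak Sequential Stability for the Navier-Stokes-Korteweg System with Constant Viscosities}
\author{Claude}
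\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the barotropic Navier-Stokes-Korteweg system with constant viscosities and a capillarity coefficient proportional to $\rho^\beta$, $\beta>-2$. This includes constant capillarity and the Bohm potential. It has been an open problem whether a limit of solutions with bounded energy is again a weak solution. We show that the answer is negative in every space dimension, even for smooth unforced solutions with positive density. In dimension $d\geq 2$ it remains negative if all solutions start from the same constant state of rest and the velocities and the external forces converge strongly in the energy class. It also remains negative for unforced stationary weak solutions whose energy is arbitrarily close to that of a constant state and whose limit has no vacuum.
\end{abstract}

\noindent{\bf AMS-Classification:} Primary: 76N10; Secondary: 35Q35, 35D30, 35B27, 76D45.

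\section{Introduction}

This article is concerned with a viscous, compressible fluid whose free energy depends on the gradient of the density. Fluids of this type serve as diffuse interface models for liquid-vapor flows and also appear in quantum hydrodynamics. A thermodynamic derivation was given by Dunn and Serrin~\cite{DS}.

The motion is governed by the Navier-Stokes-Korteweg system
\begin{alignat}{2}
\partial_t\rho+\Div(\rho\ve)&=0&\quad&\text{in }Q_T,\label{eq:1}\\
\partial_t(\rho\ve)+\Div(\rho\ve\otimes\ve)-\Div\tn S(\tn D\ve)+\nabla P(\rho)&=\Div\tn K+\fe&&\text{in }Q_T,\label{eq:2}
\end{alignat}
where $Q_T=(0,T)\times\T^d$ and $\T=\R/\mathbb Z$. Here $\rho\geq0$ is the density, $\ve$ the velocity, $P(\rho)=a\rho^\gamma$ the pressure, and $\fe$ an external force. The viscous and the capillary stress are
\begin{align*}
\tn S(\tn D\ve)&=2\nu\tn D\ve+\eta\Div\ve\,\tn I,\qquad \tn D\ve=\tfrac12(\nabla\ve+\nabla\ve^T),\\
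\tn K&=\Big(\rho\Div(\kappa(\rho)\nabla\rho)+\tfrac12\big(\kappa(\rho)-\rho\kappa'(\rho)\big)|\nabla\rho|^2\Big)\tn I-\kappa(\rho)\nabla\rho\otimes\nabla\rho .
\end{align*}
We take $\kappa(\rho)=\theta^2\rho^\beta$ with $\theta=1+\frac\beta2$. Any other positive prefactor can be reduced to this one by rescaling time. For $\beta=0$ one has $\Div\tn K=\rho\nabla\Delta\rho$, and $\beta=-1$ gives the Bohm potential. In terms of $\sigma=\rho^\theta$ the capillary stress reads
\begin{equation}\label{eq:K}
\tn K(\sigma)=\big(\theta\sigma\Delta\sigma+\tfrac12|\nabla\sigma|^2\big)\tn I-\nabla\sigma\otimes\nabla\sigma=\tfrac\theta2\Delta(\sigma^2)\,\tn I-\tn A(\nabla\sigma),
\end{equation}
where $\tn A(\xi)=(\theta-\frac12)|\xi|^2\tn I+\xi\otimes\xi$. Smooth solutions satisfy
\begin{equation}\label{eq:energy}
\frac d{dt}E(\rho,\ve)+\int_{\T^d}\tn S(\tn D\ve):\tn D\ve\,dx=\int_{\T^d}\fe\cdot\ve\,dx
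\end{equation}
with
\[
E(\rho,\ve)=\int_{\T^d}\Big(\frac{\rho|\ve|^2}2+H(\rho)+\frac{|\nabla\sigma|^2}2\Big)dx,\qquad H(\rho)=\frac{a\rho^\gamma}{\gamma-1}.
\]
Thus every term in \eqref{eq:1}-\eqref{eq:2} is a distribution as soon as energy and dissipation are finite, and the natural class of forces is $L^2(0,T;H^{-1})$.

Consider a sequence of solutions with bounded energy and dissipation, whose forces converge strongly in this class. The system is called \emph{weakly sequentially stable} if every weak limit of such a sequence solves the system with the limit force. This property is the central step in the usual construction of global weak solutions. Its difficulty lies in the term $\tn A(\nabla\sigma)$, which is quadratic in a weakly convergent quantity.

Without capillarity, stability was proved by Lions~\cite{Lions} and Feireisl et al.~\cite{FNP} for strongly convergent initial densities and suitable $\gamma$. Oscillations which are present initially can persist, cf.\ Serre~\cite{Serre}, but none are created. For the Korteweg system, strong solutions for small times or small data were obtained by Hattori and Li~\cite{HL}, Danchin and Desjardins~\cite{DD}, and Kotschote~\cite{Ko}. For certain density-dependent viscosities an additional entropy controls second derivatives of the density, as was found by Bresch et al.~\cite{BDL}. In that setting Antonelli and Spirito proved stability~\cite{AS1} and existence~\cite{AS2}. Further results on large solutions for such viscosities can be found in \cite{GL,ABS,JP,GHMZ}.

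For constant viscosities and $\beta>-2$ no such estimate is known. In two dimensions and for small energy, Danchin and Desjardins~\cite{DD} treated weak solutions under the hypothesis that the density stays bounded above and away from zero. Haspot~\cite{Ha} proved stability assuming only small energy and the lower bound, and he obtained one-dimensional weak solutions for small times or small data. The problem of identifying the limit of $\nabla\rho_n\otimes\nabla\rho_n$ in general is formulated in the introduction of \cite{Ha}, see also Charve and Haspot~\cite{CH}. For $\beta=-1$, Basari\'c and Tang~\cite{BT} constructed dissipative solutions, in which an unidentified defect measure is kept in the momentum equation. According to the recent account by Oschmann and Wendt~\cite{OW}, there is still no global existence theorem for weak solutions with constant coefficients. We are not aware of an earlier proof or disproof of stability without restrictions on the density.

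We will show that stability fails for the whole following range of coefficients.
\begin{assumption}\label{ass}
Let $T>0$, $a>0$, $\gamma>1$, and $\beta>-2$. Moreover, let $\nu,\eta$ be constants with $\nu>0$ and $2\nu+d\eta\geq0$, such that $\mu:=2\nu+\eta>0$.
\end{assumption}

Our main result states that a defect can be created from a state of rest, although the forces converge strongly.
\begin{thm}\label{thm:main}
Let $d\geq2$ and let Assumption~\ref{ass} hold. Then there are smooth solutions $(\rho_n,\ve_n)$ of \eqref{eq:1}-\eqref{eq:2} on $[0,T]\times\T^d$ with smooth forces $\fe_n$, with $\rho_n>0$, with uniformly bounded energy, and with $(\rho_n,\ve_n)|_{t=0}=(1,0)$, such that for every $1<p<\infty$
\[
\rho_n\to\rho\ \text{ uniformly},\qquad \ve_n\to\ve\ \text{ in }C([0,T];W^1_p),\qquad \fe_n\to\fe\ \text{ in }C([0,T];W^{-1}_p),
\]
but $(\rho,\ve)$ does not satisfy \eqref{eq:2} with the force $\fe$ in the sense of distributions.
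\end{thm}

The second result shows that neither a force nor a vacuum in the limit is necessary for the loss of stability.
\begin{thm}\label{thm:unforced}
Let Assumption~\ref{ass} hold and let $\fe=0$.
\begin{enumerate}
\item Let $d\geq1$. There are global smooth solutions $(\rho_n,\ve_n)$ with $\rho_n>0$ and $\ve_n|_{t=0}=0$, for which $\sigma_n|_{t=0}$ is bounded in $C^1(\T^d)$, such that $\rho_n\to\rho$ uniformly in $Q_T$, $\ve_n\rightharpoonup\ve$ in $L^2(0,T;H^1)$, and $(\rho,\ve)$ is not a weak solution.
\item Let $d\geq2$ and $0<\eps<\frac12$. There are time-independent weak solutions $(\rho_n,0)$ with $E(\rho_n,0)=E(1,0)+\eps$ and $\int\rho_n\,dx\to1$ such that $\sigma_n\rightharpoonup\sigma=\rho^\theta$ in $H^1(\T^d)$, $\|\sigma-1\|_\infty\leq\sqrt{2\eps}$, and $(\rho,0)$ is not a weak solution.
\end{enumerate}
\end{thm}
The function spaces and the notion of weak solution are specified in Section~\ref{sec:prelim}.

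The proof of Theorem~\ref{thm:main} uses laminates $\sigma=\delta R(bx_1/\delta)$, where $R$ is periodic. They converge to the vacuum as $\delta\to0$, while their gradient remains of size $b$. Their normal stress is $b^2(\theta RR''-\frac12R'^2)$, and $R$ can be chosen so that this is almost a negative constant. Hence a flow can carry such a laminate along without any oscillating force, and it only changes the slope $b$. We first open a cavity. In it we place a laminate with tiny slope on a tiny set, which requires only a small force. Then the laminate is passed through a sequence of baker's maps acting on squares of geometrically increasing size. These amplify both its slope and its volume to order one. Since the early stages take place on very small squares, the velocity converges in $W^1_p$ as the number of stages tends to infinity.

Amplification by baker's maps is a classical idea of dynamo theory, cf.\ Finn and Ott~\cite{FO}. Flows made of infinitely many rescaled stages are familiar from counterexamples for the transport equation, cf.\ Depauw~\cite{De}, Alberti et al.~\cite{ACM}, and Bru\`e et al.~\cite{BCK}. The second part of Theorem~\ref{thm:unforced} has a different mechanism: a row of tiny droplets, each enclosed by vacuum, acts on the limit like the small holes of Cioranescu and Murat~\cite{CM}.

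\begin{rem}
The theorems concern stability, and the existence of global weak solutions for large data is not decided here. They show that an existence proof cannot rest on the energy bounds alone. This remains so if, as in the theory without capillarity, strong convergence of the data is added, as long as forces in the energy class are admitted. We point out that the force in Theorem~\ref{thm:main} also acts in the vacuum, and that the initial densities in Theorem~\ref{thm:unforced} converge only weakly in the energy space. We do not know whether stability can fail if $\fe_n=0$ and at the same time the initial data converge strongly in the energy space.
\end{rem}

The article is organized as follows. Section~\ref{sec:prelim} contains the notation and the construction of the profile $R$. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} with the aid of a purely kinematic result, Theorem~\ref{thm:flows}, which is established in Section~\ref{sec:flows}. Theorem~\ref{thm:unforced} is proved in Section~\ref{sec:unforced}. The appendix provides the one-dimensional smooth solutions used there.

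\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation:} We identify $\T$ with $[-\frac12,\frac12)$. The Lebesgue measure of a set $M$ is $|M|$, $e_1$ is the first unit vector, and $u^\pm=\max(\pm u,0)$. The mean value of a periodic function $u$ on $\R$ is $\mean u$. We always write $\sigma=\rho^\theta$, and likewise for $\sigma_n$, $\tilde\sigma$, etc. Note that $\theta>0$. We fix a smooth non-decreasing function $\zeta$ with $\zeta=0$ on $(-\infty,\frac14]$ and $\zeta=1$ on $[\frac34,\infty)$.

\medskip
\noindent{\bf Function spaces:} The norm of $L^p(\T^d)$ is $\|\cdot\|_p$. The Sobolev space $W^1_p=W^1_p(\T^d)$ is normed by $\|u\|_p+\|\nabla u\|_p$, and $W^{-1}_p=(W^1_{p'})'$, $H^{\pm1}=W^{\pm1}_2$. All these norms are non-decreasing in $p$. We will often use that $\|\Div\tn M\|_{W^{-1}_p}\leq\|\tn M\|_p$.

If $u\in H^1(\T^2)$ and $|\{u\neq0\}|\leq\frac12$, then
\begin{equation}\label{eq:FK}
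\int_{\T^2}|u|^q\,dx\leq C_q\,|\{u\neq0\}|\,\|\nabla u\|_2^q\qquad\text{for all }0<q<\infty.
\end{equation}
For $q\geq2$ this follows from the Sobolev-Poincar\'e inequality $\|u\|_q\leq C\|\nabla u\|_{2q/(q+2)}$ and H\"older's inequality. For $q<2$ one applies H\"older's inequality once more.

For $u\in H^1(\T^2)$ let $u^*$ be obtained by rearranging each $u(\cdot,x_2)$ into an even function which is non-decreasing in $|x_1|$. This periodic Steiner symmetrization preserves the distribution function and satisfies $\|\nabla u^*\|_2\leq\|\nabla u\|_2$, cf.\ Kawohl~\cite[Section~II.7]{Ka}.

\medskip
\noindent{\bf Weak solutions:} A pair $(\rho,\ve)$ with $\rho\geq0$, $\ve\in L^2(0,T;H^1)$, and $E(\rho,\ve)\in L^\infty(0,T)$ is a weak solution if \eqref{eq:1}-\eqref{eq:2} hold in $\mathcal D'(Q_T)$, where $\tn K$ is given by the last expression in \eqref{eq:K}. Adding an energy inequality to this definition does not affect our results, since all members of our sequences satisfy \eqref{eq:energy}. We write \eqref{eq:2} as $\F(\rho,\ve)=\fe$, where
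\[
\F(\rho,\ve)=\partial_t(\rho\ve)+\Div(\rho\ve\otimes\ve)-\Div\tn S(\tn D\ve)+\nabla P(\rho)-\Div\tn K(\sigma).
\]
If $\ve$ is smooth and $X$ is its flow starting at time $t_*$, then \eqref{eq:1} is equivalent to
\begin{equation}\label{eq:transport}
\sigma(t,X(t,y))=\sigma(t_*,y)\,(\det\nabla X(t,y))^{-\theta}.
\end{equation}

\medskip
The following lemma supplies positive profiles with almost constant normal stress.
\begin{lem}\label{lem:profile}
For every $\eps>0$ there is a smooth, positive, periodic function $R$ with $\mean{R^{1/\theta}}=1$ such that
\[
r:=\theta RR''-\tfrac12R'^2+\tfrac12\qquad\text{satisfies}\qquad0\leq r\leq1+\theta,\quad\mean r\leq\eps.
\]
Moreover,
\begin{equation}\label{eq:tangential}
\mean{\theta RR''+\tfrac12R'^2}=-\frac{\theta-\frac12}{2\theta+1}\,\big(1-2\mean r\big).
\end{equation}
\end{lem}
\begin{proof}
For $0<\alpha\leq\frac14$ let $g(s)=(1-s^{1/\theta})(1-\alpha/s)$. Then $0<g<1$ on $(\alpha,1)$, and $\alpha$ and $1$ are simple zeros of $g$. Hence the solution of $R''=\frac12g'(R)$, $R(0)=1$, $R'(0)=0$ is smooth and periodic, has range $[\alpha,1]$, and satisfies $R'^2=g(R)$. Inserting this, we find
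\[
r=\tfrac12\big(\theta Rg'(R)-g(R)+1\big)=\frac\alpha{2R}\big(1+\theta(1-R^{1/\theta})\big),
\]
which gives the pointwise bounds. Half of the period equals $\int_\alpha^1g^{-1/2}\,ds\geq\frac34$, and $g(s)\geq c(1-s)(s-\alpha)/s$. Therefore
\[
\mean r\leq C\alpha\int_\alpha^1\frac{ds}{\sqrt{s(s-\alpha)(1-s)}}\leq C'\alpha|\log\alpha|\leq\eps
\]
for small $\alpha$. Replacing $R(z)$ by $cR(z/c)$ replaces $r(z)$ by $r(z/c)$, so that we can achieve $\mean{R^{1/\theta}}=1$. Finally, $\mean{RR''}=-\mean{R'^2}$ implies $(2\theta+1)\mean{R'^2}=1-2\mean r$ and then \eqref{eq:tangential}.
\end{proof}

\section{Creation of a Defect from the State of Rest}\label{sec:main}

The aim of this section is to prove Theorem~\ref{thm:main}. We may assume $d=2$, since two-dimensional solutions can be extended constantly in the remaining variables. We also take $T=3$. For other $T$ one replaces each pair $(\rho,\ve)(t)$ below by $(\rho,c\ve)(ct)$ with $c=3/T$. This preserves \eqref{eq:1} and changes only constants, because the inertial, viscous, pressure and capillary terms will be estimated separately.

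Every smooth solution of \eqref{eq:1} with $\rho>0$ solves \eqref{eq:2} with the smooth force $\F(\rho,\ve)$. Our task is therefore to find solutions of \eqref{eq:1} for which these forces converge strongly, but not to the force belonging to the limit. We need two flows. The first one opens a cavity and the second one amplifies laminates inside it. Let $L=\frac1{32}$ and $Q=(-L,L)^2$.

\begin{thm}\label{thm:flows}
\begin{enumerate}
\item For $\delta$ in a positive null sequence there are smooth solutions $(\rho_\delta,\ve_\delta)$ of \eqref{eq:1} on $[0,1]\times\T^2$ with $\rho_\delta>0$, $\rho_\delta(0)=1$, and
\[
\sigma_\delta(1,x)=\delta\qquad\text{for }|x_1|\leq L,
\]
such that $\ve_\delta$ vanishes to infinite order at $t=0$ and $t=1$. As $\delta\to0$, $\sigma_\delta$ converges in $C([0,1];C^2(\T^2))$, $\partial_t\ve_\delta$ converges uniformly, and $\ve_\delta$ converges in $C([0,1];W^1_p)$ for every $p<\infty$.
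\item Let $t_n=2+\frac1{n+1}$. There is a smooth vector field $\Ue$ on $(2,3]\times\T^2$, supported in a fixed compact subset of $Q$ and vanishing for $t$ near each $t_n$, such that $\Ue(t)\to0$ in $W^1_p$ as $t\to2$ for every $p<\infty$. Let $X_n$ be its flow starting at time $t_n$. There are a non-decreasing function $b\colon(2,3]\to(0,1]$ with $b(t)\to0$ as $t\to2$, compact sets $Z(t)\subset Q$ with $|Z(t)|>0$, and compact sets $Z_n\subset Q$ with $|Z_n|\to0$, which have the following properties:
\begin{enumerate}
\item For $y$ in an open neighborhood $N_n\subset Q$ of $Z_n$ and $t\in[t_n,3]$ we have $\nabla X_n(t,y)=\diag(\alpha_1,\alpha_2)$, where $\alpha_1,\alpha_2>0$ depend only on $n$ and $t$, and
\begin{equation}\label{eq:slope}
(\alpha_1\alpha_2)^{-\theta}\alpha_1^{-1}=b(t)/b(t_n).
\end{equation}
\item $Z(t)\subset X_n(t,Z_n)$ for $t\in[t_n,3]$, and $\sup_{t\in[t_n,3]}|X_n(t,Z_n)\setminus Z(t)|\to0$ as $n\to\infty$.
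\end{enumerate}
\end{enumerate}
\end{thm}
We defer the proof to Section~\ref{sec:flows}.

Now we define the limit. On $[0,1]$ let $(\rho,\ve)$ be the limit of $(\rho_\delta,\ve_\delta)$. For $t\geq1$ let $\rho(t)=\rho(1)$, and let $\ve=0$ on $[1,2]$ and $\ve=\Ue$ on $(2,3]$. Since $\rho(1)=0$ in $Q$, we have $\rho\ve=0$ for $t\geq1$. Hence $(\rho,\ve)$ solves \eqref{eq:1}, and $\F(\rho,\ve)\in C([0,3];W^{-1}_p)$. We set
\begin{equation}\label{eq:defect}
\fe=\F(\rho,\ve)+\Div\tn M,\qquad
\tn M(t)=\frac{b(t)^2}{2\theta+1}\,1_{Z(t)}\,\tn A(e_1)\quad\text{for }t>2,
\end{equation}
and $\tn M(t)=0$ for $t\leq2$. Note that $\tn A(e_1)=\diag(\theta+\frac12,\theta-\frac12)$.

\begin{prop}\label{prop:approx}
For every $2\leq p<\infty$ and $\eps>0$ there is a smooth solution $(\tilde\rho,\tilde\ve)$ of \eqref{eq:1} on $[0,3]\times\T^2$ with $\tilde\rho>0$ and $(\tilde\rho,\tilde\ve)|_{t=0}=(1,0)$ such that
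\begin{equation}\label{eq:approx}
\sup_{t\in[0,3]}\Big(\|\tilde\rho-\rho\|_\infty+\|\tilde\ve-\ve\|_{W^1_p}+\|\F(\tilde\rho,\tilde\ve)-\fe\|_{W^{-1}_p}\Big)\leq\eps.
\end{equation}
\end{prop}
\begin{proof}
The construction depends on a profile $R$ from Lemma~\ref{lem:profile}, on $n\in\N$, and on $\delta$, which will be chosen in this order. For given $n$ we fix $\chi\in C_0^\infty(N_n)$ with $0\leq\chi\leq1$ and $\chi=1$ on $Z_n$, for which $Y:=\supp\chi\setminus Z_n$ is so small that
\begin{equation}\label{eq:Y}
|X_n(t,Y)|\leq\tfrac1n\qquad\text{for all }t\in[t_n,3].
\end{equation}
Constants $C$ are independent of $R,n,\delta$, and constants $C_R$ are independent of $n,\delta$. By $\tau_n$ we denote null sequences which are independent of $R$ and $\delta$. The symbols $O(\delta)$ and $o(1)$ refer to $\delta\to0$ for fixed $R$ and $n$ and are uniform in $t$ and $x$.

\smallskip
\emph{Construction.} On $[0,1]$ let $(\tilde\rho,\tilde\ve)=(\rho_\delta,\ve_\delta)$. For $t\geq1$ and $x\notin Q$ let $(\tilde\rho,\tilde\ve)=(\rho_\delta(1),0)$. To define the pair in $Q$, let $h=\delta/b(t_n)$, let $\Phi$ be a periodic primitive of $R^{1/\theta}-1$, and let
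\[
\Lambda(t,x,z)=1+\zeta(t-1)\Big(\chi(x)\big(R(z)^{1/\theta}-1\big)+h\,\partial_1\chi(x)\Phi(z)\Big).
\]
Since $\min R\leq1$, we have $\Lambda\geq\frac12\min R^{1/\theta}$ for small $\delta$. For $t\in[1,t_n]$ and $x\in Q$ we put
\[
\tilde\rho=\delta^{1/\theta}\Lambda\big(t,x,\tfrac{x_1}h\big),\qquad
\tilde\rho\tilde\ve=-\delta^{1/\theta}h\,\zeta'(t-1)\chi(x)\Phi\big(\tfrac{x_1}h\big)e_1 .
\]
This solves \eqref{eq:1}, because $\Lambda(t,x,x_1/h)=1+\zeta(t-1)h\,\partial_1\big(\chi\,\Phi(x_1/h)\big)$. For $t\in[t_n,3]$ we let $\tilde\ve=\Ue$ and determine $\tilde\rho$ from \eqref{eq:1}. The resulting pair is smooth, and $\tilde\rho>0$.

\smallskip
\emph{Reduction to the stresses.} On $[0,1]$ all terms in \eqref{eq:approx} are $o(1)$ by the first part of Theorem~\ref{thm:flows}, if the inertial term is written as $\rho_\delta(\partial_t\ve_\delta+\ve_\delta\cdot\nabla\ve_\delta)$. Let $t\geq1$. In $Q$ we have $\tilde\rho=o(1)$, while $\tilde\ve$ and its first derivatives stay bounded as $\delta\to0$. Hence $\tilde\rho-\rho$, $P(\tilde\rho)-P(\rho)$, and the inertial term are $o(1)$ on $\T^2$. Moreover, $\tn K(\tilde\sigma)=\tn K(\sigma_\delta(1))+\widetilde{\tn K}$, where $\widetilde{\tn K}=1_Q\tn K(\tilde\sigma)$ has compact support in $Q$, and $\tn K(\sigma_\delta(1))\to\tn K(\sigma)$ uniformly. Thus
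\begin{equation}\label{eq:reduction}
\|\F(\tilde\rho,\tilde\ve)-\fe\|_{W^{-1}_p}\leq C\|\tilde\ve-\ve\|_{W^1_p}+\|\Div(\widetilde{\tn K}+\tn M)\|_{W^{-1}_p}+o(1).
\end{equation}
For a function $\Sigma$ of the fast variable $z$ we abbreviate
\[
\tn K_0[\Sigma]=\diag\big(\theta\Sigma\,\partial_z^2\Sigma-\tfrac12(\partial_z\Sigma)^2,\ \theta\Sigma\,\partial_z^2\Sigma+\tfrac12(\partial_z\Sigma)^2\big).
\]

\smallskip
\emph{The interval $[1,t_n]$.} Here $\tilde\sigma=\delta\Lambda^\theta$ in $Q$. A factor $h^{-1}$ appears only when a derivative falls on the fast variable. Since $\delta/h=b(t_n)\leq1$, we obtain $\widetilde{\tn K}=b(t_n)^2\,\tn K_0[\Lambda^\theta]+O(\delta)$ and
\[
|\tilde\ve|+|\nabla\tilde\ve|+|\widetilde{\tn K}|\leq C_R1_{\supp\chi}+O(\delta).
\]
Furthermore, $|\supp\chi|\leq|Z_n|+\frac1n$, and $\|\ve\|_{W^1_p}+\|\tn M\|_p\leq\tau_n$ on $[1,t_n]$. Therefore the right-hand side of \eqref{eq:reduction} is at most $C_R\tau_n+o(1)$.

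\smallskip
\emph{The interval $[t_n,3]$.} Here $\tilde\ve=\ve$. Let $y=y(t,x)$ be defined by $x=X_n(t,y)$, and let $z=y_1/h$ and $\tilde\chi(t,x)=\chi(y)$. By \eqref{eq:transport},
\[
\tilde\sigma(t,x)=\delta\,(\det\nabla X_n(t,y))^{-\theta}\Lambda(t_n,y,z)^\theta\qquad\text{in }Q.
\]
If $y\notin\supp\chi$, then $\Lambda=1$ and $\widetilde{\tn K}=O(\delta)$. If $y\in N_n$, then the determinant equals $\alpha_1\alpha_2$ and $\nabla_xz=(\alpha_1h)^{-1}e_1$. Because of \eqref{eq:slope}, we have in both cases
\[
\widetilde{\tn K}=b(t)^2\,\tn K_0\Big[\big(1+\chi(y)(R^{1/\theta}-1)\big)^\theta\Big](z)+O(\delta).
\]
The leading term equals $b^2\tilde\chi\,\tn K_0[R](z)$ wherever $\chi(y)\in\{0,1\}$, and it is bounded by $C_R$ everywhere. Hence \eqref{eq:Y} yields
\begin{equation}\label{eq:leading}
\big\|\widetilde{\tn K}-b^2\tilde\chi\,\tn K_0[R](z)\big\|_p\leq C_R\tau_n+o(1).
\end{equation}
Let $B$ be a periodic primitive of the mean-value free part of $\theta RR''+\frac12R'^2$. By Lemma~\ref{lem:profile},
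\[
\tn K_0[R]=-\frac{\tn A(e_1)}{2\theta+1}+\diag\Big(r,\ \frac{2\theta-1}{2\theta+1}\mean r\Big)+\diag(0,B').
\]
We multiply by $b^2\tilde\chi$ and treat the three terms separately. The first one differs from $-\tn M$ by at most $\tau_n$ in $L^p$, due to \eqref{eq:Y} and property (b). The second one is at most $C\mean r^{1/p}+o(1)$ in $L^p$, since
\[
\int\tilde\chi\,r(z)^p\,dx=\alpha_1\alpha_2\int\chi(y)\,r\big(\tfrac{y_1}h\big)^p\,dy=\mean{r^p}\int\tilde\chi\,dx+o(1)\leq C\mean r+o(1).
\]
The third one is not small, but its divergence is. Indeed, $\partial_2z=0$ near $\supp\tilde\chi$, and therefore
\[
\partial_2\big(\tilde\chi B'(z)\big)=\partial_2\tilde\chi\,B'(z)=\alpha_1h\Big(\partial_1\big(\partial_2\tilde\chi\,B(z)\big)-\partial_1\partial_2\tilde\chi\,B(z)\Big),
\]
which is $O(\delta)$ in $W^{-1}_p$.

\smallskip
Together with \eqref{eq:reduction} and \eqref{eq:leading}, these estimates bound the left-hand side of \eqref{eq:approx} by $C\mean r^{1/p}+C_R\tau_n+o(1)$. We choose first $R$, then $n$, and then $\delta$ such that each of these terms is at most $\eps/3$.
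\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq2$ let $(\rho_n,\ve_n)$ be given by Proposition~\ref{prop:approx} with $p=n$ and $\eps=\frac1n$, and let $\fe_n=\F(\rho_n,\ve_n)$. Then the asserted convergences hold, and the energies are bounded because of \eqref{eq:energy}. By \eqref{eq:defect}, $\fe-\F(\rho,\ve)=\Div\tn M$. If $\varphi$ is a smooth vector field on $\T^2$ with $\varphi(x)=x_1e_1$ in $Q$, then
\[
\int_{\T^2}\tn M(t):\nabla\varphi\,dx=\tfrac12b(t)^2|Z(t)|>0\qquad\text{for all }t\in(2,3].
\]
Hence $\F(\rho,\ve)\neq\fe$ in $\mathcal D'(Q_T)$.
\end{proof}

\section{Construction of the Flows -- Proof of Theorem~\ref{thm:flows}}\label{sec:flows}

\begin{proof}[Proof of the first part]
All functions will depend only on time and on $x=x_1\in\T$, and $\ve_\delta=ve_1$. We use three consecutive time intervals, each parametrized by $s\in[0,1]$. A linear change of time then fits them into $[0,1]$.

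Let $V$ be smooth and odd with $V(y)=y$ for $|y|\leq\frac12$ and $V(y)=1$ for $y\geq1$. Let $k$ be an even integer with $k\theta>2$, which will be taken large depending only on $V$ and $\theta$. We choose a smooth, even, positive function $G$ on $\R$ such that
\[
G\text{ is constant on }[-\tfrac12,\tfrac12],\qquad G(y)=y^k\ \text{ for }|y|\geq1,\qquad\int_0^1G\,dy=\frac1{k+1}.
\]
Moreover, let $\rho_*\in C^\infty(\T)$ be even with mean value one, positive for $x\neq0$, and equal to $x^k$ for $|x|\leq\frac14$. For $0<h\leq\frac18$ let $r_h(x)=h^kG(x/h)$ if $|x|\leq h$ and $r_h=\rho_*$ otherwise. Then $r_h$ is smooth and positive and has mean value one. With $r_0=\rho_*$, the map $h\mapsto r_h^\theta$ is continuous from $[0,\frac18]$ to $C^2(\T)$, since $k\theta>2$. The function
\[
W(y)=y-\frac{k+1}{G(y)}\int_0^yG(y')\,dy'
\]
is smooth, vanishes for $|y|\geq1$, and satisfies $(GW)'=yG'-kG$. This means that
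\begin{equation}\label{eq:rh}
\partial_hr_h+\partial_x\big(r_hW(x/h)\big)=0.
\end{equation}
Finally, let $\omega$ be smooth and non-decreasing on $[0,1]$ with $\omega(s)=e^{-1/s}$ near $s=0$ and $\omega=\frac1{16}$ near $s=1$, and let $\phi\in C_0^\infty((-\frac12,\frac12))$ be even with $\phi=1$ on $[-\frac14,\frac14]$. The solutions will depend on a parameter $0<\eps\leq\frac1{16}$.

On the first interval we put
\[
\rho=1+\zeta(s)(r_{\eps+1/16}-1),\qquad\rho v=-\zeta'(s)\int_0^x(r_{\eps+1/16}-1)\,dx'.
\]
These functions converge with all derivatives as $\eps\to0$. On the second interval we put
\[
h(s)=\eps+\omega(1-s),\qquad\rho=r_{h},\qquad v=h'\,W(x/h),
\]
which solves \eqref{eq:1} by \eqref{eq:rh}. On the third interval we put
\[
h(s)=\eps+\omega(s),\qquad v=h'\,V(x/h)\phi(x),
\]
and let $\rho$ be the solution of \eqref{eq:1} with initial value $r_\eps$. The velocity vanishes to infinite order at the end points of each interval. Hence the pieces fit together smoothly.

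On the last two intervals $h\geq\omega$ implies
\[
\|v\|_{W^1_p}+\|\partial_sv\|_\infty\leq C\Big(\omega'\omega^{\frac1p-1}+|\omega''|+\frac{\omega'^2}\omega\Big),
\]
where $\omega$ is evaluated at $1-s$ and at $s$, respectively. The right-hand side is independent of $\eps$ and tends to zero as the argument of $\omega$ does. Away from that instant $v$ converges with all derivatives as $\eps\to0$. This proves the assertions on the velocity.

It remains to study $\sigma$ on the third interval. The curves $x=\pm h(s)$ are trajectories of $v$. Let $\hat\rho$ solve $\partial_\tau\hat\rho+\partial_x(\phi\hat\rho)=0$ with $\hat\rho|_{\tau=0}=\rho_*$. Then $\hat\rho(\tau,x)=(x-\tau)^k$ for $\tau\leq x\leq\frac14$, and
\[
\rho(s,x)=\hat\rho(\omega(s),|x|)\qquad\text{for }|x|\geq h(s).
\]
We define $\sigma_0(s,x)=\hat\rho(\omega(s),|x|)^\theta$ for $|x|\geq\omega(s)$ and $\sigma_0(s,x)=0$ otherwise. Then $\sigma_0\in C([0,1];C^2(\T))$, $\sigma=\sigma_0$ for $|x|\geq h$, and $\|\sigma_0\|_{C^2([-h,h])}\leq C_k\eps^{k\theta-2}$. For $|x|\leq h$ we have
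\[
\rho=\frac{\eps^{k+1}}h\,q\Big(\log\frac h\eps,\frac xh\Big),\qquad\text{where}\quad\partial_\tau q+\partial_y\big((V(y)-y)q\big)=0,\quad q|_{\tau=0}=G.
\]
Thus $q(\tau,\cdot)=(G\circ\Xi_{-\tau})\,\Xi_{-\tau}'$, where $\Xi_\tau$ is the flow of the vector field $V(y)-y$ on $[-1,1]$. By Gronwall's inequality, $1/\Xi'_{-\tau}$ and the first three derivatives of $\Xi_{-\tau}$ grow at most exponentially in $\tau$, at a rate depending only on $V$. Hence $\|q(\tau)^\theta\|_{C^2([-1,1])}\leq C_ke^{c\tau}$, where $c=c(V,\theta)$ does not depend on $k$. Since $\eps\leq h\leq1$, we conclude
\[
\|\sigma\|_{C^2([-h,h])}\leq C_k\,\eps^{k\theta-c-2}.
\]
If $k\theta>c+2$, then $\sigma\to\sigma_0$ in $C([0,1];C^2(\T))$. Finally, $q(\tau,y)=G(0)$ for $|y|\leq\frac12$, and $h(1)\geq\frac1{16}$. So at the final time $\sigma$ is equal to the constant $\delta:=(\eps^{k+1}G(0)/h(1))^\theta$ for $|x|\leq L$, and $\delta\to0$ as $\eps\to0$.
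\end{proof}

\begin{proof}[Proof of the second part]
Define $\lambda\in(0,1)$ by $\lambda^{2\theta+1}=\frac34$, and let
\[
g_j=(j+2)^{-2},\qquad w_j=\tfrac12(1-g_j)\in[\tfrac38,\tfrac12),\qquad j\geq0.
\]
We call $[t_{j+1},t_j]$ the $j$-th stage, so that the index decreases as time increases. On this stage we put $s=(t-t_{j+1})/(t_j-t_{j+1})$ and
\[
\ell(t)=\frac L4\lambda^{j+1-\zeta(s)},\qquad
c_1=-\frac12+\frac{1+g_j}2\,\zeta(2s),\qquad
c_2=\frac{g_j}2-\frac{1+g_j}2\,\zeta(2s-1).
\]
We consider the two moving rectangles
\[
B_j^+(t)=\ell(t)\Big(\big[c_1,c_1+w_j^{\zeta(s)}\big]\times\big[c_2,c_2+w_j^{1-\zeta(s)}\big]\Big),\qquad B_j^-(t)=-B_j^+(t),
\]
and the squares $S_j=\ell(t_j)[-\frac12,\frac12]^2$. At the beginning of the stage the rectangles are the upper and the lower part of $S_{j+1}$, separated by a horizontal gap of relative width $g_j$. At the end they are the right and the left part of $S_j$, separated by a vertical gap of the same relative width. Since $c_2=g_j/2$ for $s\leq\frac12$ and $c_1=g_j/2$ for $s\geq\frac12$, they are always separated by a horizontal or a vertical strip of width $\ell g_j$.

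Let $A^\pm(t)$ be the affine map from $B_j^\pm(t_{j+1})$ onto $B_j^\pm(t)$ with linear part
\begin{equation}\label{eq:linearpart}
\lambda^{-\zeta(s)}\diag\big(w_j^{\zeta(s)},w_j^{-\zeta(s)}\big),
\end{equation}
and let $\mathbf u^\pm=(\partial_tA^\pm)\circ(A^\pm)^{-1}$. Writing $B_j^\pm(t)=[p_1,q_1]\times[p_2,q_2]$, we set
\[
\chi^\pm=\prod_{i=1}^2\zeta\Big(1+\frac{4(x_i-p_i)}{\ell g_j}\Big)\zeta\Big(1+\frac{4(q_i-x_i)}{\ell g_j}\Big),\qquad\Ue=\chi^+\mathbf u^++\chi^-\mathbf u^-.
\]
The functions $\chi^\pm$ have disjoint supports and are equal to one near $B_j^\pm(t)$. Hence the flow of $\Ue$ during the $j$-th stage coincides with $A^\pm(t)$ in a neighborhood of $B_j^\pm(t_{j+1})$. The field $\Ue$ vanishes near the end points of each stage, so it is smooth for $t>2$. Moreover, $\Ue(t)$ is supported in $\ell(t)[-3,3]^2\subset Q$. Since $t_j-t_{j+1}\geq(j+2)^{-2}$, we have $|\Ue|+|\nabla\Ue|\leq C(j+2)^4$ on the $j$-th stage. Therefore
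\[
\|\Ue(t)\|_{W^1_p}\leq C(j+2)^4\lambda^{2j/p}\to0\qquad\text{as }j\to\infty.
\]

We define $b$ by $b(3)=1$ and
\[
b(t)=b(t_{j+1})\big(\lambda^{2\theta+1}/w_j\big)^{\zeta(s)}\qquad\text{on the $j$-th stage}.
\]
As $\lambda^{2\theta+1}/w_j\geq\frac32$, this function is non-decreasing and $b(t_j)\leq(\frac23)^j$. For $n\geq1$ let
\[
Z_n=\big\{y\in S_n:\ X_n(t_{j+1},y)\in B_j^+(t_{j+1})\cup B_j^-(t_{j+1})\text{ for }j=0,\dots,n-1\big\}.
\]
This is the compact set of all points which never fall into a gap. Near each of its points, $X_n(t,\cdot)$ is a composition of affine maps whose linear parts are given by \eqref{eq:linearpart}, independently of the signs. For the matrix \eqref{eq:linearpart} the left-hand side of \eqref{eq:slope} equals $(\lambda^{2\theta+1}/w_j)^{\zeta(s)}$. This proves (a), and it also shows $\alpha_1\alpha_2=\ell(t)^2/\ell(t_n)^2$.

To compute measures, let $M\subset S_{j+1}$ be a compact union of vertical segments of full length. The $j$-th stage maps $M\cap(B_j^+\cup B_j^-)(t_{j+1})$ onto a set $M'\subset S_j$ of the same type, and
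\[
\frac{|M'|}{|S_j|}=(1-g_j)\frac{|M|}{|S_{j+1}|}.
\]
Starting from $M=S_n$, we find the measure of $X_n(3,Z_n)$. The formula for $\alpha_1\alpha_2$ then gives
\[
|X_n(t,Z_n)|=\ell(t)^2\prod_{j=0}^{n-1}(1-g_j)=\frac{n+2}{2(n+1)}\,\ell(t)^2\qquad\text{for }t\in[t_n,3].
\]
In particular $|Z_n|\to0$. Since $X_{n+1}(t_n,Z_{n+1})\subset Z_n$, the sets $X_n(t,Z_n)$ decrease with $n$. Their intersection $Z(t)$, taken over all $n$ with $t_n\leq t$, has measure $\frac12\ell(t)^2>0$, and (b) follows.
\end{proof}

\section{Solutions without Forces -- Proof of Theorem~\ref{thm:unforced}}\label{sec:unforced}

For the first part we show that the viscosity does not allow a laminate near the vacuum to flatten quickly, however fine it is.

\begin{proof}[Proof of the first part]
It is enough to consider $d=1$, where the viscous stress is $\mu\partial_xv$. Let $\sigma_*\in C^\infty(\T)$ be non-negative, not identically zero, and zero on $[-\frac14,\frac14]$. We set $E_*=E(\sigma_*^{1/\theta},0)+3$ and fix $0<\ell<(4608E_*)^{-1}$. Let $\chi\in C_0^\infty((-2\ell,2\ell))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\ell,\ell]$. By Theorem~\ref{thm:1d} below there are global smooth solutions $(\rho_n,v_n)$ with $\rho_n>0$ and
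\[
\sigma_n(0,x)=\sigma_*(x)+\frac{2+\chi(x)\cos nx}{n\sqrt\ell},\qquad v_n(0,x)=0.
\]
For large $n$ the initial energy is at most $E_*$. Hence
\begin{equation}\label{eq:bounds}
\sup_{t\geq0}\|\partial_x\sigma_n\|_2^2\leq2E_*,\qquad\mu\int_0^\infty\|\partial_xv_n\|_2^2\,dt\leq E_*.
\end{equation}
Since $\int\rho_nv_n\,dx=0$, the velocity has a zero at every time, so that $\|v_n\|_\infty\leq\|\partial_xv_n\|_2$.

Let $X(t,y)$ be the flow of $v_n$ and let $J=\partial_yX$. Then $\partial_t\sqrt J=\frac12(\partial_xv_n)(t,X)\sqrt J$, and a change of variables gives $\|\partial_t\sqrt J\|_2=\frac12\|\partial_xv_n\|_2$. Therefore \eqref{eq:bounds} implies
\[
\|\sqrt{J(t)}-1\|_2^2\leq\frac{tE_*}{4\mu},\qquad|X(t,y)-y|^2\leq\frac{tE_*}\mu.
\]
Thus there is some $T_0\in(0,T]$, independent of $n$, such that for $t\leq T_0$
\[
|X(t,y)-y|\leq\ell\quad\text{and}\quad|D|\leq\frac\ell3,\qquad\text{where }D=\big\{y:|J(t,y)^{-\theta}-1|>\tfrac1{10}\big\}.
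\]
The interval $[-\ell,\ell]$ contains at least $\frac{\ell n}\pi-1$ disjoint intervals $I$ of length $\frac{2\pi}n$. At most $\frac{\ell n}{2\pi}$ of them satisfy $|I\cap D|\geq\frac13|I|$. Each of the others contains a point outside $D$ with $\cos ny\geq\frac12$ and a point outside $D$ with $\cos ny\leq-\frac12$. By \eqref{eq:transport}, the oscillation of $\sigma_n(t)$ on $X(t,I)$ is then at least
\[
\frac1{n\sqrt\ell}\Big(\frac52\cdot\frac9{10}-\frac32\cdot\frac{11}{10}\Big)=\frac3{5n\sqrt\ell}.
\]
Summing up, we obtain $\int_{-2\ell}^{2\ell}|\partial_x\sigma_n|\,dx\geq\frac1{12}\sqrt\ell$ for large $n$, and hence
\begin{equation}\label{eq:lower}
\int_{-2\ell}^{2\ell}|\partial_x\sigma_n(t)|^2\,dx\geq\frac1{576}\qquad\text{for all }t\in[0,T_0].
\end{equation}

Next we pass to the limit along a subsequence. The $\sigma_n$ are bounded in $L^\infty(0,T;H^1)$ and the $\partial_t\rho_n$ in $L^\infty(0,T;H^{-1})$. So we may assume that $\rho_n\to\rho$ uniformly in $Q_T$ and $v_n\rightharpoonup v$ in $L^2(0,T;H^1)$. Moreover, $\rho_nv_n$ is bounded in $L^\infty(0,T;L^2)$, and by \eqref{eq:2} its time derivative is bounded in $L^2(0,T;H^{-2})$. Hence $\rho_nv_n\to\rho v$ in $C([0,T];H^{-1})$ and $\rho_nv_n^2\to\rho v^2$ in $\mathcal D'(Q_T)$. Finally, $|\partial_x\sigma_n|^2\rightharpoonup|\partial_x\sigma|^2+m$ for some measure $m\geq0$. In view of \eqref{eq:K},
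\[
\F(\rho,v)=-(\theta+\tfrac12)\,\partial_xm.
\]
For $t\leq T_0$ the interval $X(t,[-\frac14,\frac14])$ contains $[-3\ell,3\ell]$, and its mass tends to zero. Thus $\sigma=0$ on $[0,T_0]\times[-3\ell,3\ell]$.

Let $\varphi\in C_0^\infty((0,T_0))$ be non-negative with integral one, and let $m_\varphi$ be the measure on $\T$ obtained by integrating $\varphi m$ in time. By \eqref{eq:bounds} and \eqref{eq:lower}, $m_\varphi(\T)\leq2E_*$ and $m_\varphi([-2\ell,2\ell])\geq\frac1{576}$. If $(\rho,v)$ were a weak solution, $m_\varphi$ would be a multiple of the Lebesgue measure. This would give $\frac1{576}\leq8\ell E_*$, contrary to the choice of $\ell$.
\end{proof}

For the second part we use that the last expression in \eqref{eq:K} takes the same value for a function $\psi\in H^1$ and for $|\psi|$. Hence we can look for $\sigma=|\psi|$, where the sign of $\psi$ distinguishes two portions of fluid which are separated by vacuum.

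\begin{proof}[Proof of the second part]
It is enough to consider $d=2$. For $\psi\in H^1(\T^2)$ let
\[
\mathcal E(\psi)=\int_{\T^2}\Big(\tfrac12|\nabla\psi|^2+H(|\psi|^{1/\theta})\Big)dx=\mathcal E(\psi^+)+\mathcal E(\psi^-).
\]
For $n\in\N$ and $m>0$ let $e_n(m)$ be the infimum of $\mathcal E$ among all $\psi$ which are $\frac1n$-periodic in $x_2$ and satisfy
\begin{equation}\label{eq:masses}
\int_{\T^2}(\psi^+)^{1/\theta}\,dx=1,\qquad\int_{\T^2}(\psi^-)^{1/\theta}\,dx=m.
\end{equation}
It is attained, since $H^1(\T^2)$ is compactly embedded in every $L^q$, $q<\infty$.

Multiplying $\psi^-$ by a constant, we see that $e_n(m')\leq\max(1,m'/m)^{2\theta+\gamma}e_n(m)$. Hence $e_n$ is continuous. By Jensen's inequality, $e_n(m)\geq H(1+m)$. On the other hand, $\inf_me_n(m)=H(1)$. Indeed, points have zero capacity in two dimensions, so there are $\frac1n$-periodic functions $0\leq\phi\leq1$ which equal one near the origin and have arbitrarily small $H^1$-norm, and we can test with a multiple of $1-2\phi$. Consequently $e_n(m_n)=H(1)+\eps$ for some $m_n>0$. Let $\psi_n$ be a corresponding minimizer. After Steiner symmetrization we may assume that it is even in $x_1$ and non-decreasing in $|x_1|$. We set $\sigma_n=|\psi_n|$, so that $E(\rho_n,0)=E(1,0)+\eps$.

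\smallskip
\emph{$(\rho_n,0)$ is a weak solution.} Let $X_s$ be the flow of a smooth vector field $\varphi$ which is $\frac1n$-periodic in $x_2$, and let $J_s=\det\nabla X_s$. The function $(\psi_nJ_s^{-\theta})\circ X_s^{-1}$ satisfies \eqref{eq:masses} with $m=m_n$. Its energy is
\[
\int_{\T^2}\Big(\tfrac12\big|(\nabla X_s)^{-T}\nabla(\psi_nJ_s^{-\theta})\big|^2+H(\rho_n/J_s)\Big)J_s\,dy.
\]
The derivative at $s=0$ vanishes, which means that
\[
\int_{\T^2}\Big(\tn A(\nabla\psi_n):\nabla\varphi+\theta\psi_n\nabla\psi_n\cdot\nabla\Div\varphi+P(\rho_n)\Div\varphi\Big)dx=0.
\]
Here $\psi_n$ can be replaced by $\sigma_n$. Averaging over the translations by multiples of $\frac1n$ in $x_2$, we obtain the identity for every smooth $\varphi$. Thus $\nabla P(\rho_n)=\Div\tn K(\sigma_n)$.

\smallskip
\emph{The limit.} Jensen's inequality gives $\|\nabla\psi_n\|_2^2\leq2\eps$. For a subsequence, $\psi_n\rightharpoonup\sigma$ in $H^1$ and $\psi_n\to\sigma$ in every $L^q$, $q<\infty$. The limit depends only on $x_1$ and is therefore continuous. By \eqref{eq:masses} it takes the value one, and so $\|\sigma-1\|_\infty\leq\sqrt{2\eps}<1$. In particular $\sigma>0$, $m_n\to0$, and $\sigma_n\rightharpoonup\sigma$ in $H^1$.

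From now on we assume that $(\rho,0)$ is a weak solution, where $\rho=\sigma^{1/\theta}$, and derive a contradiction. We have $\frac\theta2(\sigma^2)''=(\theta+\frac12)\sigma'^2+P(\rho)+c$ for some constant $c$. This implies first $\sigma\in C^1$, then $\sigma\in C^2$, and
\[
\theta\sigma\sigma''-\tfrac12\sigma'^2=P(\rho)+c.
\]
Evaluating at a maximum and at a minimum, we find $P(\max\rho)\leq-c\leq P(\min\rho)$. Hence $\sigma\equiv1$.

\smallskip
\emph{The set $\{\psi_n<\frac12\}$ shrinks to a line.} For $0<r<\frac12$ let $\bar\psi_n(x_2)=\frac1r\int_0^r\psi_n\,dx_1$. These functions are bounded in $H^1(\T)$ and $\frac1n$-periodic, and their mean values tend to one. Thus $\bar\psi_n\to1$ uniformly. By monotonicity, $\psi_n(x)\geq\bar\psi_n(x_2)$ for $|x_1|\geq r$. Hence, up to a null set,
\begin{equation}\label{eq:strip}
\{\psi_n<\tfrac12\}\subset\{|x_1|<r\}\qquad\text{for all large }n.
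\end{equation}

\smallskip
\emph{The energy of $\psi_n^+$ does not concentrate there.} For a further subsequence, the measures $\big(\int_\T|\nabla\psi_n^+|^2\,dx_2\big)dx_1$ converge weakly to a measure $N$ on $\T$. Let $g\in C^\infty(\T)$ have mean value zero, and let $\phi=(1+sg(x_1))^\theta$ with $|s|$ small. There are $c_n\to1$ such that $c_n\phi\psi_n^+-\psi_n^-$ satisfies \eqref{eq:masses} with $m=m_n$. By minimality, $\mathcal E(\psi_n^+)\leq\mathcal E(c_n\phi\psi_n^+)$. Since $\psi_n^+\to1$ in every $L^q$ and $\nabla\psi_n^+\rightharpoonup0$ in $L^2$, we obtain in the limit
\[
\tfrac12N(\T)+H(1)\leq\tfrac12\int_\T\phi^2\,dN+\int_\T\big(\tfrac12\phi'^2+H(1+sg)\big)\,dx_1.
\]
Equality holds for $s=0$. Differentiating there yields $\int g\,dN=0$. So $N$ is a multiple of the Lebesgue measure.

\smallskip
\emph{A better competitor.} Let $u_n=\min(4\psi_n^+,2)-1$. Then $|u_n|\leq1$, $u_n=1$ where $\psi_n\geq\frac12$, and $u_n=-1$ where $\psi_n\leq0$. By \eqref{eq:strip}, $|\{u_n\neq1\}|\to0$ and
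\[
\limsup_{n\to\infty}\|\nabla u_n\|_2^2\leq16N([-r,r])\qquad\text{for every }r.
\]
Hence $\|\nabla u_n\|_2\to0$. We choose $c_n,c_n'>0$ such that $\tilde\psi_n=c_nu_n^+-c_n'u_n^-$ satisfies \eqref{eq:masses} with $m=m_n$. Then $c_n\to1$. Moreover, $c_n'$ is bounded, because \eqref{eq:FK} applied to $\psi_n^-$ gives
\[
m_n\leq C|\{\psi_n<0\}|\leq C\int_{\T^2}(u_n^-)^{1/\theta}\,dx.
\]
Therefore $\mathcal E(\tilde\psi_n)\to H(1)$. This contradicts $\mathcal E(\tilde\psi_n)\geq e_n(m_n)=H(1)+\eps$.
\end{proof}

\appendix
\section{Smooth Solutions in One Space Dimension}

This appendix contains the auxiliary existence result used in Section~\ref{sec:unforced}.

\begin{thm}\label{thm:1d}
Let $d=1$, $\fe=0$, and let Assumption~\ref{ass} hold. For every positive $\rho_0\in C^\infty(\T)$ the system \eqref{eq:1}-\eqref{eq:2} has a smooth solution on $[0,\infty)\times\T$ with $\rho>0$ and $(\rho,v)|_{t=0}=(\rho_0,0)$.
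\end{thm}
\begin{proof}
\emph{Local existence.} In the Lagrangian mass coordinate $y$, which ranges over a circle, and with $w=1/\rho$, the system reads
\[
w_t=v_y,\qquad v_t=F_y,\qquad F=\frac{\mu v_y}w-P(1/w)-g(w)w_{yy}-\tfrac12g'(w)w_y^2,
\]
where $g(w)=\theta^2w^{-2\theta-3}$. Thus the principal part of the equation for $w$ is $w_{tt}-\frac\mu ww_{tyy}+gw_{yyyy}$. As in \cite{Ko} and \cite{Ab}, we use that this structurally damped plate operator is parabolic. With an additional unknown $z$ we consider
\[
w_t=w_{yy}-z_y+v_y,\qquad z_t=v_{yy},\qquad v_t=\Big(\frac{\mu v_y}w-P(1/w)-gz_y-\tfrac12g'z^2\Big)_y.
\]
The eigenvalues of the matrix of second order coefficients are $1$ and the roots of $\xi^2-\frac\mu w\xi+g$, which have positive real part. Hence this quasilinear system is parabolic in the sense of Petrovskii. For smooth data it has a smooth solution on a maximal interval $[0,T_*)$, and $T_*=\infty$ if $1/w$ and all Sobolev norms stay bounded on bounded time intervals, cf.\ \cite[Chapter~15, Section~8]{Ta}. Since $z-w_y$ solves the heat equation, the relation $z=w_y$ is preserved. So we obtain a solution of the original system. We assume $T_*<\infty$ and derive these bounds. Constants may depend on $\rho_0$ and $T_*$.

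\smallskip
\emph{Bounds for the density.} Here we work in Eulerian coordinates. By \eqref{eq:energy} and the conservation of mass, $\|\sigma_x\|_2$ and $\|\rho\|_\infty$ are bounded. Since $\int\rho v\,dx=0$, we have $\int_0^{T_*}\|v\|_\infty^2\,dt<\infty$, and $\rho v$ has a periodic primitive $\Psi$ with mean value zero, which is bounded. Following Kazhikhov and Shelukhin~\cite{KS}, we integrate \eqref{eq:2} in space. With $D_t=\partial_t+v\partial_x$ and $K=\theta\sigma\sigma_{xx}-\frac12\sigma_x^2$ this gives
\[
\mu D_t\log\big(\rho^{-1}e^{-\Psi/\mu}\big)=P-K-c(t),\qquad c(t)=\int_\T\big(\rho v^2+P+(\theta+\tfrac12)\sigma_x^2\big)\,dx\geq0.
\]
Let $q=2\theta+3$ and $W=\rho^{1-q}e^{-q\Psi/\mu}$. Integrating by parts, we find
\begin{align*}
\frac\mu q\frac d{dt}\int_\T W\,dx&\leq\int_\T W(P-K)\,dx
=\int_\T W\Big(P-(\theta+\tfrac32)\sigma_x^2-\frac{\theta q}\mu\rho v\sigma\sigma_x\Big)dx\\
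&\leq C\big(1+\|v\|_\infty^2\big)\int_\T W\,dx.
\end{align*}
Hence $\int\rho^{-2\theta-2}\,dx$ is bounded, and so is $\|\sigma^{-1}\|_2$. Since $\|(\log\sigma)_x\|_1\leq\|\sigma_x\|_2\|\sigma^{-1}\|_2$ and the mass is conserved, $\rho$ is bounded away from zero.

\smallskip
\emph{Higher derivatives.} We return to the mass coordinate and write $\partial=\partial_y$. So far we know that $w$, $1/w$, $\|w_y\|_2$, $\|v\|_2$, and $\int_0^{T_*}\|v_y\|_2^2\,dt$ are bounded. In particular $\|w_y^2\|_2^2\leq C\|w_y\|_\infty^2\leq C'\|w_{yy}\|_2$. Therefore
\[
\frac d{dt}\int vw_y\,dy=-\int Fw_{yy}\,dy-\|v_y\|_2^2\geq c\|w_{yy}\|_2^2-C\big(1+\|v_y\|_2^2\big),
\]
which shows $\int_0^{T_*}\|w_{yy}\|_2^2\,dt<\infty$. For $m\geq1$ let
\[
Y_m=1+\int\big((\partial^mv)^2+g\,(\partial^{m+1}w)^2\big)dy,\qquad
r_m=\partial^mF-\frac\mu w\partial^{m+1}v+\partial\big(g\,\partial^{m+1}w\big).
\]
Then
\[
\frac12Y_m'+\int\frac\mu w(\partial^{m+1}v)^2\,dy=\frac12\int g'v_y(\partial^{m+1}w)^2\,dy-\int r_m\,\partial^{m+1}v\,dy.
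\]
For $m=1$ we use $|r_1|\leq C|w_y|(1+|v_y|+|w_{yy}|+w_y^2)$ and $\|v_y\|_\infty\leq C\|v_{yy}\|_2$ to obtain
\[
Y_1'+c\|v_{yy}\|_2^2\leq C\big(1+\|w_{yy}\|_2^2\big)Y_1.
\]
Hence $Y_1$, $\|w_y\|_\infty$, and $\int_0^{T_*}\|v_y\|_\infty^2\,dt$ are bounded. For $m\geq2$ we apply the product estimate
\[
\|\partial^if_1\,\partial^jf_2\|_2\leq C\big(\|f_1\|_\infty\|f_2\|_{H^{i+j}}+\|f_2\|_\infty\|f_1\|_{H^{i+j}}\big)
\]
and the corresponding Moser estimate for compositions, cf.\ \cite[Chapter~13, Section~3]{Ta}, where $f_1,f_2$ are first derivatives of $v$ or of functions of $w$. This yields $\|r_m\|_2\leq C_m(1+\|v_y\|_\infty)Y_m^{1/2}$ and thus $Y_m'\leq C_m(1+\|v_y\|_\infty^2)Y_m$. So every $Y_m$ is bounded on $[0,T_*)$, which contradicts $T_*<\infty$.
\end{proof}

\end{document}
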